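\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prooted}{P_{\text{rooted}}}

\title{A Short Proof of the Integrality Gap Bound\\ for Feedback Vertex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the feedback vertex set problem (FVS), one seeks a cheapest set of vertices that meets every cycle of an undirected graph. Chandrasekaran, Chekuri, Fiorini, Kulkarni, and Weltge proved that FVS has a polynomial-sized integer linear program whose LP-relaxation has integrality gap at most $2$. The known proofs analyze a primal-dual algorithm or establish an extreme point property.

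We give a short, self-contained proof that does neither. For each fractional solution $x$, we show by induction that some random feedback vertex set contains each vertex $v$ with probability at most $2x_v$. The induction glues two distributions if the graph has a cut vertex, and mixes two distributions if the graph is $2$-connected. It requires only weight $1/2$ on each cycle, and this allows a simpler formulation, consisting of one fractional orientation per vertex.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns linear programming relaxations of the feedback vertex set problem (FVS). A \emph{feedback vertex set} of an undirected graph $G=(V,E)$ is a set $F\subseteq V$ that meets every cycle. Given costs $c:V\to\R_{\ge 0}$, FVS asks for such a set of least total cost. Bafna, Berman, and Fujito \cite{BBF99} and Becker and Geiger \cite{BG96} designed $2$-approximation algorithms for it. The obvious relaxation has the \emph{cycle cover constraints} $\sum_{v\in V(C)}x_v\ge 1$, one for each cycle $C$, and its integrality gap is $\Theta(\log |V|)$ \cite{BGNR98}.

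Better relaxations come from counting edges. For $S\subseteq V$, write $E[S]$ for the edge set of the induced subgraph $G[S]$ and $d_S(v)$ for the degree of $v$ in $G[S]$. The \emph{weak density constraint} of $S$ is
\begin{equation}
\sum\nolimits_{v\in S}(d_S(v)-1)x_v\ \ge\ |E[S]|-|S|. \tag{WD}\label{eq:WD}
\end{equation}
If $E[S]\neq\emptyset$, adding $1$ to the right-hand side gives the \emph{strong density constraint} of $S$. Chudak, Goemans, Hochbaum, and Williamson \cite{CGHW98} proved that the strong density relaxation, which has exponential size, has integrality gap at most $2$. Chandrasekaran, Chekuri, Fiorini, Kulkarni, and Weltge \cite[Theorem 4]{CCFKW} obtained the same bound for the weak density and cycle cover constraints together. From it they derived their main result \cite[Theorem 5]{CCFKW}: some integer linear program (ILP) of \emph{polynomial size} formulates FVS and has an LP-relaxation with integrality gap at most $2$.

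Their proof runs a primal-dual algorithm that prunes leaves, treats so-called semi-disjoint cycles separately, and ends with a reverse-delete phase. An induction over the iterations shows that the output is minimal in each set whose dual variable was raised. The cycle cover constraints are then encoded by distance variables. A second route in \cite{CCFKW} reduces to the primal-dual theorem of \cite{CGHW98}. Recently, Chandrasekaran, Chekuri, and Kulkarni \cite{CCK26} gave a proof by iterative rounding. It rests on an extreme point property, which they establish by uncrossing and a counting argument on the resulting basis. These proofs prompt the following question.

\begin{question}\label{q:direct}
Can the bound of $2$ be derived directly from a fractional solution, without constructing a dual solution or analyzing extreme points?
\end{question}

\subsection{Results}

\paragraph{Random feedback vertex sets.}
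We answer Question~\ref{q:direct} for the following polyhedron, in which the right-hand side of the cycle cover constraints has been halved:
\[
P(G):=\left\{x\in\R^V_{\ge 0}:\
\begin{array}{ll}
x \text{ satisfies \eqref{eq:WD}} & \forall\, S\subseteq V \text{ with } E[S]\ne\emptyset\\[2pt]
\sum_{v\in V(C)}x_v\ge 1/2 & \forall \text{ cycles } C \text{ of } G
\end{array}\right\}.
\]

\begin{restatable}{theorem}{thmRandom}\label{thm:random}
For every graph $G=(V,E)$ and every $x\in P(G)$, there is a random feedback vertex set $F$ of $G$ with $\Pr[v\in F]\le 2x_v$ for all $v\in V$.
\end{restatable}

\paragraph{A polynomial-sized ILP and its integrality gap.}
For each vertex $r$, a forest can be rooted so that $r$ has no parent. Let $x_u$ indicate that $u$ is deleted, and let $y^r_{e,u}$ indicate that $e$ joins $u$ to its parent in the rooting chosen for $r$. With $\delta(u)$ denoting the set of edges at $u$, define $\Prooted(G)$ as the set of non-negative vectors $(x,y)$ such that, for every $r\in V$,
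\begin{align}
x_u+x_v+y^r_{e,u}+y^r_{e,v}&\ge 1 &&\forall\, e=uv\in E, \label{eq:edge}\\
x_u+\sum\nolimits_{e\in\delta(u)}y^r_{e,u}&\le 1 &&\forall\, u\in V, \label{eq:vertex}\\
y^r_{e,r}&=0 &&\forall\, e\in\delta(r). \label{eq:root}
\end{align}
This system has $O(|V|(|V|+|E|))$ variables and constraints, so the next statement implies the main theorem of \cite{CCFKW}.

\begin{restatable}{theorem}{thmCompact}\label{thm:compact}
For every graph $G=(V,E)$ and costs $c:V\to\R_{\ge 0}$, the program
\[
\min\left\{\sum\nolimits_{v\in V}c_vx_v:\ (x,y)\in\Prooted(G),\ (x,y)\text{ integral}\right\}
\]
is an ILP formulation for FVS, and its LP-relaxation has integrality gap at most $2$.
\end{restatable}

Theorem~\ref{thm:random} also recovers the bounds for the earlier relaxations; see Section~\ref{sec:other}. Our argument bounds the gap but is not a polynomial-time rounding algorithm. We do not treat the results of \cite{CCFKW} on pseudoforest deletion or on extreme points.

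\paragraph{Techniques and earlier work.}
The simplification comes from working with distributions in place of costs. Distributions can be glued at a cut vertex, so only $2$-connected graphs matter, and leaves and semi-disjoint cycles need no treatment of their own. In a $2$-connected graph, it is enough to find \emph{one} vertex $u$ with $\Pr[u\in F]\le 2x_u$ in an optimal distribution. This step replaces the algorithm, the dual solution, and the reverse-delete analysis.

Several ingredients have earlier sources. Lemma~\ref{lem:count} is a $2$-connected form of the classical degree count for minimal feedback vertex sets \cite{BBF99,BG96,CGHW98}; see also \cite[Chapter 6]{Vaz01} and \cite[Section 4.1.1]{CCFKW}. Our mixing step can be seen as a dual counterpart of the local-ratio step in \cite{BBF99}. The equivalence between gap bounds and dominated convex combinations is standard \cite{CV02}, as is gluing along a clique cutset \cite{Chv75}. Induction on distributions with prescribed marginals is common in fractional coloring \cite{KP18,BKKP20}, where the device of minimizing an additive error appears in \cite{MS25,Dav26}. For a fixed $r$, constraints \eqref{eq:edge} and \eqref{eq:vertex} are the orientation constraints of \cite{CCFKW}, whose Appendix B.3 uses one orientation per edge. Taking one per root follows Martin's formulation for spanning trees \cite{Mar91}.

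\paragraph{Organization.}
Section~\ref{sec:prelim} fixes terminology. We prove Theorem~\ref{thm:random} in Section~\ref{sec:density} and Theorem~\ref{thm:compact} in Section~\ref{sec:orientation}. Neither proof uses a result from the works cited above.

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and simple, and $d(v)$ is the degree of $v$ in $G$. A feedback vertex set is \emph{minimal} if no proper subset of it is a feedback vertex set. The \emph{integrality gap} of a relaxation is the supremum, over non-negative costs, of the ratio of the integral optimum to the fractional optimum.

A graph is \emph{$2$-connected} if it has at least three vertices and deleting at most one vertex always leaves it connected. Such a graph has minimum degree at least $2$, so it contains a cycle and has $|E|\ge|V|$. In any other graph with at least three vertices, we can write $V=V_1\cup V_2$ with $V_1,V_2\subsetneq V$ and $|V_1\cap V_2|\le 1$, so that every cycle lies in $G[V_1]$ or in $G[V_2]$.

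\section{Weak Density and Cycle Cover constraints}
\label{sec:density}

This section proves Theorem~\ref{thm:random}. We begin with the degree count.

\subsection{Minimal FVS in $2$-connected graphs}

\begin{lemma}\label{lem:count}
Let $G=(V,E)$ be $2$-connected and let $b:=|E|-|V|$. Every minimal feedback vertex set $F$ of $G$ satisfies
\[
\sum\nolimits_{v\in F}(d(v)-1)\le\max\{1,2b\}.
\]
\end{lemma}

\begin{proof}
If $F=\{f\}$, then $G-f$ is a tree, and so $d(f)-1=b+1\le\max\{1,2b\}$.

Now let $|F|\ge 2$. Suppose that the forest $G-F$ consists of $t$ trees and is joined to $F$ by $q$ edges. By $2$-connectivity, each tree is adjacent to at least two vertices of $F$, so there are at least $2t$ adjacent pairs (tree, vertex of $F$). By minimality, each vertex of $F$ has two neighbors in a single tree, so at least $|F|$ of these pairs account for two or more edges. Hence $q\ge 2t+|F|$. As $G-F$ has $|V\setminus F|-t$ edges, we get $\sum_{v\notin F}(d(v)-2)=q-2t\ge|F|$. Therefore
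\[
2b=\sum_{v\in V}(d(v)-2)\ \ge\ \sum_{v\in F}(d(v)-2)+|F|=\sum_{v\in F}(d(v)-1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:random}}

\thmRandom*

\begin{proof}
Call a random feedback vertex set \emph{good} if it satisfies the stated inequalities. We use induction on $|V|$; for $|V|\le 2$, take $F=\emptyset$. The restriction of $x$ to any set $S$ lies in $P(G[S])$, so we may assume that every proper induced subgraph has a good random feedback vertex set.

\medskip\noindent
\emph{Case 1: $G$ is not $2$-connected.}
Take $V_1,V_2$ as in Section~\ref{sec:prelim}, and let $F_i$ be good for $G[V_i]$. Then $F_1\cup F_2$ is a feedback vertex set of $G$, and only a shared vertex $r\in V_1\cap V_2$ can violate its inequality. If there is such a vertex, couple $F_1$ and $F_2$ so that one of the events $r\in F_1$ and $r\in F_2$ contains the other. (Sample both sets from one uniform point of $[0,1]$, listing the outcomes that contain $r$ first.) Then $\Pr[r\in F_1\cup F_2]=\max_i\Pr[r\in F_i]\le 2x_r$, so $F_1\cup F_2$ is good.

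\medskip\noindent
\emph{Case 2: $G$ is $2$-connected.}
By compactness, we may choose a random feedback vertex set $F$ that minimizes
\[
\eta:=\max_{v\in V}\big(\Pr[v\in F]-2x_v\big).
\]
Shrinking an outcome cannot increase $\eta$, so we may take every outcome to be minimal. By Lemma~\ref{lem:count},
\[
\sum_{v\in V}(d(v)-1)\Pr[v\in F]\ \le\ \max\{1,\,2(|E|-|V|)\}\ \le\ \sum_{v\in V}(d(v)-1)\cdot 2x_v .
\]
The second inequality follows from \eqref{eq:WD} for $S=V$ and from the constraint of any one cycle, since $d(v)-1\ge 1$ for all $v$. Consequently, some vertex $u$ has $\Pr[u\in F]\le 2x_u$.

Suppose that $\eta>0$, and let $\epsilon:=\eta/2\le 1/2$. Let $F'$ be good for $G-u$. Define a random feedback vertex set $F''$ of $G$ by sampling $F'\cup\{u\}$ with probability $\epsilon$, and $F$ otherwise. Then
\[
\Pr[u\in F'']-2x_u\le\epsilon<\eta
\qquad\text{and}\qquad
\Pr[v\in F'']-2x_v\le(1-\epsilon)\eta<\eta\quad\forall\, v\ne u .
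\]
This contradicts the choice of $F$. Hence $\eta\le 0$, and $F$ is good.
\end{proof}

\section{Rooted Orientation constraints}
\label{sec:orientation}

This section proves Theorem~\ref{thm:compact}. One summation yields both families of constraints of $P(G)$.

\begin{lemma}\label{lem:projection}
If $(x,y)\in\Prooted(G)$, then $x$ satisfies \eqref{eq:WD} for every $S\subseteq V$, and $x\in P(G)$.
\end{lemma}

\begin{proof}
Let $H=(S,E')$ be a subgraph of $G$, with degrees $d_H$, and let $r\in S$. Sum \eqref{eq:edge} over $E'$, and bound the $y^r$-terms using \eqref{eq:vertex} on $S\setminus\{r\}$ and \eqref{eq:root} at $r$. This gives
\[
|E'|\ \le\ \sum_{v\in S}d_H(v)x_v+\sum_{v\in S\setminus\{r\}}(1-x_v)
\ =\ \sum_{v\in S}(d_H(v)-1)x_v+|S|-1+x_r .
\]
For $H=G[S]$, this implies \eqref{eq:WD}, because $x_r\le 1$ by \eqref{eq:vertex}. For a cycle $H$, it reads $1\le\sum_{v\in S}x_v+x_r$, so $\sum_{v\in S}x_v\ge 1/2$.
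\end{proof}

\subsection{Proof of Theorem~\ref{thm:compact}}

\thmCompact*

\begin{proof}
Let $x$ be the indicator vector of a feedback vertex set $F$. For each $r\in V$, root every tree of $G-F$, making $r$ a root if $r\notin F$. Set $y^r_{e,u}=1$ if $e$ joins $u$ to its parent, and $y^r_{e,u}=0$ otherwise. Each edge meets $F$ or joins a vertex to its parent. Each vertex has at most one parent, and the vertices of $F\cup\{r\}$ have none. Thus \eqref{eq:edge}--\eqref{eq:root} hold.

Conversely, let $(x,y)\in\Prooted(G)$ be integral. Then $x\in\{0,1\}^V$ by \eqref{eq:vertex}, and the support of $x$ meets every cycle by Lemma~\ref{lem:projection}. So the program formulates FVS.

Finally, let $(x,y)$ be any point of $\Prooted(G)$. Lemma~\ref{lem:projection} and Theorem~\ref{thm:random} give a random feedback vertex set of expected cost at most $2\sum_{v}c_vx_v$. At least one of its outcomes costs no more than this.
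\end{proof}

\begin{remark}
The constant $2$ cannot be lowered. On $K_n$ with unit costs, the point $x\equiv 1/2$, $y\equiv 0$ is feasible and costs $n/2$, while every feedback vertex set has at least $n-2$ vertices.
\end{remark}

\subsection{Other formulations}
\label{sec:other}

We close by deducing \cite[Theorem 4]{CCFKW} and the bound of \cite{CGHW98}.

\begin{corollary}\label{cor:other}
The weak density and cycle cover constraints, with $x\in\mathbb{Z}^V_{\ge 0}$, form an ILP for FVS whose LP-relaxation has integrality gap at most $2$. The strong density relaxation also has integrality gap at most $2$.
\end{corollary}

\begin{proof}
The indicator vector of a feedback vertex set satisfies the cycle cover constraints. It extends to a point of $\Prooted(G)$, so it satisfies \eqref{eq:WD} by Lemma~\ref{lem:projection}. Conversely, the support of an integral solution is a feedback vertex set of no greater cost. The relaxation is contained in $P(G)$, so Theorem~\ref{thm:random} bounds its gap.

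The strong density relaxation is also contained in $P(G)$. Indeed, its constraint for a chordless cycle is the cycle cover constraint, and the vertex set of any cycle contains that of a chordless one.
\end{proof}

It is checked in \cite{CCFKW} that each of the three polynomial-sized relaxations considered there projects into one of the two relaxations of Corollary~\ref{cor:other}. Theorem~\ref{thm:random} therefore applies to all three, including the relaxation of Chekuri and Madan \cite{CM16} specialized to FVS.

\end{document}
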